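\documentclass{svproc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{url}
\begin{document}
\mainmatter

\title{Provable Detection of Correlations by Convolutional Filters in Snapshots of Ultracold Atoms in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A convolutional filter trained on snapshots of the Fermi-Hubbard model can be interpreted by following its average rectified output as the system is cooled. However, this average depends on a bias and mixes correlations of all orders with both signs, so it can fall while the pattern in the filter becomes more common. Here, we prove that this never happens for antiferromagnetic patterns at half filling, assuming ideal imaging of one spin species. On every finite connected bipartite lattice, for every repulsion and temperature, any fragment of the checkerboard gives at least its infinite-temperature output, for every bias and every convex activation. The excess output, integrated over the bias, equals a sum of two-point correlations. The same sum fixes the excess at zero bias up to universal constants, and with an explicit small error when correlations are weak. It follows that a diagonal lineup of spins is already favored without doping. We show that every nonzero hole doping reverses this preference at high temperatures and, for weak repulsion, at any given temperature.
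\end{abstract}

\section{Introduction}

The Fermi-Hubbard model (FHM) describes the competition between tunneling and local repulsion, and is the usual starting point for the study of doped antiferromagnets~\cite{Arovas}. We write its Hamiltonian as
\begin{equation}\label{eq:H}
H=-t\sum_{\langle i,j\rangle,\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+\mathrm{h.c.}\big)
+U\sum_j\big(n_{j\uparrow}-\tfrac12\big)\big(n_{j\downarrow}-\tfrac12\big)-\mu\sum_{j,\sigma}n_{j\sigma}.
\end{equation}
Here $c^\dagger_{j\sigma}$ creates a fermion of spin $\sigma$ on site $j$, $n_{j\sigma}=c^\dagger_{j\sigma}c_{j\sigma}$, $t>0$ and $U\ge0$. The lattice is any finite connected bipartite graph, with sublattice signs $\epsilon_j=\pm1$. Averages are grand canonical at temperature $T=1/\beta$, and $\mu=0$ is half filling.

Quantum gas microscopes sample the site occupations of this model one snapshot at a time~\cite{Gross}, and can resolve both spin and density~\cite{Koepsell}. A snapshot contains correlations of all orders, which has motivated the use of convolutional neural networks (CNNs) to find the relevant ones~\cite{Bohrdt,Khatami}.

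Striegel, Ibarra-Garc\'ia-Padilla and Khatami~\cite{Striegel} proposed a way to interpret a CNN with several filters. Each filter is convolved with the snapshots, and the result is passed through a rectified linear unit (ReLU) and averaged. A larger average at low temperature is read as a preference for the pattern in the filter. With the data of Ref.~\cite{Chiu} at $U/t=8.1$, and a zero bias chosen from histograms, they found checkerboard filters at half filling and a hint of diagonal alignment at 8\% doping. The meaning of such an average is not obvious, since a nonlinear activation mixes correlators of many orders~\cite{Wetzel,Miles}. Correlator networks avoid the problem by changing the activation~\cite{Miles}. The recent TetrisCNN~\cite{Tetris} keeps the ReLU and expands the output exactly in correlators, but the number of terms is exponential in the filter area and the expansion becomes expensive beyond $3\times3$. The terms have both signs, so the known positivity of staggered correlations at half filling~\cite{Shen,Miyao} does not decide the sign of their sum.

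In this paper, we determine that sign for checkerboard patterns of any size and shape. Theorem~\ref{thm:bias} turns the half-filling benchmark of Ref.~\cite{Striegel} into an inequality valid for all $U$, $T$, biases and convex activations. Theorem~\ref{thm:size} gives the size of the signal from two-point correlations alone. Theorem~\ref{thm:doping} shows that the inequality characterizes half filling, and identifies a pattern that does require doping. Our two main tools are the fermionic Lee-Yang argument of Rayudu, Misawa, Zhao and Takahashi~\cite{Rayudu} and a factorization theorem of Barnard, Dayawansa, Pearce and Weinberg~\cite{Barnard}. The step that is new, to our knowledge, is that a distribution with the Lee-Yang property dominates the binomial distribution on all convex functions. Hoeffding's classical theorem~\cite{Hoeffding} gives the opposite inequality when the zeros of the generating polynomial are real. All our results are analytical.

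\section{Method}

We encode a snapshot of the spin-up atoms by the pixels $x_j=2n_{j\uparrow}-1$. A filter $w$ at a given position has the output $X=\sum_jw_jx_j$, and its \emph{response} at bias $b$ is
\begin{equation}
R_T(b)=\big\langle (X+b)_+\big\rangle_T,\qquad (v)_+=\max(v,0).
\end{equation}
The subscript $\infty$ refers to independent pixels with the same mean, which is the limit $T\to\infty$ at fixed density. We write $\Delta R=R_T-R_\infty$. Encoding the pixels as $0$ and $1$ would only rescale $X$ and shift $b$.

A \emph{checkerboard fragment} is a filter with $w_j=\epsilon_j$ on a set $S$ of $s\ge2$ sites and $w_j=0$ elsewhere, or the negative of such a filter. The set $S$ is arbitrary. For example, it can be a $5\times5$ window, or a diagonal, on which all weights are equal. A translated fragment is again a fragment, so the sign of $\Delta R$ found below survives averaging over positions with any stride. At half filling, the particle-hole symmetry $c_{j\sigma}\to\epsilon_jc^\dagger_{j\sigma}$ makes $X$ and $-X$ equally distributed, so we may take $w_j=\epsilon_j$. We define
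\begin{equation}
\Gamma=\sum_{i<j}w_iw_j\langle x_ix_j\rangle_T,\qquad
P(z)=\sum_{k=0}^sP_kz^k,
\end{equation}
where $P_k$ is the probability that exactly $k$ pixels match the fragment, that is, $X=2k-s$. Every $P_k$ is positive because $e^{-\beta H}$ is positive definite.

The response need not follow the frequency of the pattern. Consider four variables $y_j=\epsilon_jx_j$ with the distribution $\frac1{16}(1+\frac12y_1y_2y_3y_4)$. All staggered correlators are nonnegative, and the perfect checkerboard is $3/2$ times as likely as for independent pixels. Yet the zero-bias response is $5/8$, below the independent value $3/4$. We need three lemmas to exclude such behavior in the FHM.

The first concerns the zeros of $P$. Ref.~\cite{Rayudu} proves that the zeros of the half-filled partition function in a staggered field are imaginary. We adapt that argument to a field that acts on one spin species, on the set $S$, and at a single imaginary time. The interaction step is the standard one for ferromagnets~\cite{LiebSokal}.

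\begin{lemma}\label{lem:LY}
At half filling, all zeros of $P$ lie on the unit circle.
\end{lemma}

\begin{proof}
For each mode $\alpha=(j,\sigma)$, let $y_\alpha=\eta_\alpha(2n_\alpha-1)$, with $\eta_{j\uparrow}=\epsilon_j$ and $\eta_{j\downarrow}=-\epsilon_j$. Then
\[
H=H_0-\frac U4\sum_jy_{j\uparrow}y_{j\downarrow},\qquad H_0=c^\dagger Kc,
\]
and the real symmetric matrix $K$ anticommutes with the diagonal matrix $\eta$. Let $\tau=\beta/M$, and take fields $h_{\alpha r}$ with positive real parts, collected in diagonal matrices $h_r$. The free-fermion trace formula~\cite{BSS} gives
\[
\Xi=\mathrm{Tr}\prod_{r=1}^M\Big(e^{-\tau H_0}e^{\sum_\alpha h_{\alpha r}y_\alpha}\Big)
=e^{-\sum_{\alpha,r}\eta_\alpha h_{\alpha r}}\det(1+B),
\quad B=\prod_{r=1}^Me^{-\tau K}e^{2\eta h_r}.
\]
The form $v^\dagger\eta v$ is preserved by $e^{-\tau K}$. For $v\ne0$, it is strictly increased by $e^{2\eta h_r}$. Hence $Bv=-v$ has no nonzero solution, and $\Xi\ne0$.

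The function $e^{-\sum h_{\alpha r}}\Xi$ is a polynomial of degree at most one in each variable $z_{\alpha r}=e^{-2h_{\alpha r}}$. Its constant term is a power of a diagonal element of $e^{-\tau H_0}$, and so is positive. By Hurwitz's theorem, the polynomial therefore remains nonzero when some variables are set to zero. It has no zeros with all $|z_{\alpha r}|<1$.

Now insert $e^{\tau Uy_{j\uparrow}y_{j\downarrow}/4}$ in one time slice, and let $z,z'$ be the two variables involved. Up to a positive factor, the polynomial changes as
\[
p_0+p_1z+p_2z'+p_3zz'\ \longrightarrow\ p_0+\kappa(p_1z+p_2z')+p_3zz',\qquad\kappa=e^{-\tau U/2}\le1.
\]
Fix all variables in the open unit disk. The old polynomial at $(\xi z,\xi z')$ has no zeros for $|\xi|\le1$, so it equals $p_0(1+u\xi)(1+u'\xi)$ with $p_0\neq0$ and $|u|,|u'|<1$. The new value is
\[
\frac{p_0}2(1+u)(1+u')\Big[1+\kappa+(1-\kappa)\frac{1-u}{1+u}\,\frac{1-u'}{1+u'}\Big].
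\]
Both fractions have positive real part, so their product is not a negative real number and the new value is nonzero. We repeat this for all sites and slices.

Finally, set every field to $M^{-2}$, and add $\lambda$ to the fields with $r=M$, $\sigma=\,\uparrow$ and $j\in S$. As $M\to\infty$, the trace converges locally uniformly in $\lambda$ to $\mathrm{Tr}(e^{-\beta H}e^{\lambda X})$, which is positive for real $\lambda$. By Hurwitz's theorem, $\langle e^{\lambda X}\rangle_T=e^{-s\lambda}P(e^{2\lambda})$ has no zeros with $\mathrm{Re}\,\lambda>0$. It is even in $\lambda$, which proves the lemma. \qed
\end{proof}

The second lemma is needed only to make our inequalities strict. It is a single-species version of the sign rules of Refs.~\cite{Shen,Miyao}, and uses the determinant positivity of Huffman and Chandrasekharan~\cite{Huffman}.

\begin{lemma}\label{lem:pair}
At half filling, $\epsilon_i\epsilon_j\langle x_ix_j\rangle_T>0$ for all $i\ne j$, $U>0$ and $0<T<\infty$.
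\end{lemma}

\begin{proof}
Expand $\mathrm{Tr}(e^{-\beta H}y_{i\uparrow}y_{j\uparrow})$ in the convergent Dyson series in $U/4$. Each integrand is a positive constant times two free, time-ordered correlators $\langle\prod_ay_{j_a}(\tau_a)\rangle_0$, one for each spin. By Wick's theorem, each correlator is the determinant of a real matrix with zero diagonal. For $a<b$, its $(a,b)$ entry is $2\eta_a\langle c_a^\dagger c_b\rangle_0$ and its $(b,a)$ entry is $-2\eta_b\langle c_ac_b^\dagger\rangle_0$, where the label $a$ stands for the site $j_a$ at time $\tau_a$. Particle-hole symmetry gives $\langle c_ac^\dagger_b\rangle_0=\eta_a\eta_b\langle c^\dagger_ac_b\rangle_0$. The matrix is thus antisymmetric, and its determinant is nonnegative.

It remains to find one positive term. Take the second-order term with vertices at $(i,\tau_1)$ and $(j,\tau_2)$. Its spin-up factor tends to $1$ as $\tau_1,\tau_2\to0$. Its spin-down factor is $4\big([e^{(\tau_1-\tau_2)K}(1+e^{\beta K})^{-1}]_{ij}\big)^2$, which is analytic in $\tau_1-\tau_2$. If this vanished identically, so would the $(i,j)$ entry of every spectral projection of $K$, and hence of every power of $K$. But $(K^\ell)_{ij}\ne0$ when $\ell$ is the distance between $i$ and $j$. \qed
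\end{proof}

The third lemma is the unit-circle case of the theorem of Barnard et al.~\cite{Barnard}. For completeness we give a proof, which uses their idea of exploiting equality in Descartes' rule of signs.

\begin{lemma}\label{lem:divide}
Let $P$ be a polynomial of degree $s\ge2$ with positive coefficients and all zeros on the unit circle. Let $\theta\in(0,\pi]$ be the smallest positive argument of a zero. Then $Q(z)=P(z)/(1-2z\cos\theta+z^2)$ has positive coefficients.
\end{lemma}

\begin{proof}
If $\theta=\pi$, then $Q$ is a positive multiple of $(1+z)^{s-2}$. Suppose $\theta<\pi$. Fix $0\le j\le s-2$, set $\gamma=-(j+1)\theta$, and define
\[
F(r)=\mathrm{Im}\big[e^{i\gamma}P(re^{i\theta})\big]=\sum_kF_kr^k,\qquad F_k=P_k\sin(\gamma+k\theta).
\]
Since $F(1)=0$, the quotient $F(r)/(1-r)$ is a polynomial. Its coefficients are the partial sums $\Sigma_l=F_0+\dots+F_l$. The series $(1-2z\cos\theta+z^2)^{-1}=\sum_kz^k\sin[(k+1)\theta]/\sin\theta$ gives $Q_j\sin\theta=-\Sigma_j$, so we must show that $\Sigma_j<0$.

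Let $V\ge1$ be the number of multiples of $\pi$ in the open interval $(\gamma,\gamma+s\theta)$. Since $\theta<\pi$, the nonzero $F_k$ form exactly $V+1$ blocks of alternating sign.

Next we follow the factors of $P(re^{i\theta})$ as $r$ runs from $0$ to $\infty$. A pair of zeros $e^{\pm i\theta'}$ with $\theta<\theta'<\pi$ changes the argument by $2\theta$, and a zero at $-1$ changes it by $\theta$. A pair $e^{\pm i\theta}$ contributes $(1-r)(1-re^{2i\theta})$, and the argument of the second factor changes by $2\theta-\pi$. If there are $\nu$ pairs of the last kind, then $F(r)=(1-r)^\nu\,\mathrm{Im}\,W(r)$, where $W\ne0$ and $\arg W$ runs from $\gamma$ to $\gamma+s\theta-\nu\pi$. Thus $\mathrm{Im}\,W$ has at least $V-\nu$ positive zeros, and $F(r)/(1-r)$ has at least $V-1$, counted with multiplicity. By Descartes' rule, the sequence $\Sigma_l$ changes sign at least $V-1$ times.

The partial sums start from zero, end at zero, and are monotone within each block. They can change sign $V-1$ times only if their values at the ends of the first $V$ blocks alternate strictly in sign. The first of these values has the sign of its block, so all of them do. Since $F_j<0$, $F_{j+1}=0$ and $F_{j+2}>0$, the index $j$ ends a negative block that is not the last one. Hence $\Sigma_j<0$. \qed
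\end{proof}

\section{Results}

We begin with the choice of bias. At half filling, neither the bias nor the choice among convex activations can reverse the sign of the signal.

\begin{theorem}\label{thm:bias}
Let $\mu=0$, $U\ge0$ and $0<T<\infty$, and let $w$ be a checkerboard fragment with $s$ sites. Then $\Gamma\ge0$, and $\Gamma>0$ if $U>0$. There is an even probability density $\rho$, positive on $(-s,s)$ and zero elsewhere, such that
\begin{equation}\label{eq:main}
\Delta R(b)=\Gamma\rho(b),\qquad
\langle\phi(X)\rangle_T-\langle\phi(X)\rangle_\infty=\Gamma\int\phi''(v)\rho(v)\,dv
\end{equation}
for all $b$ and all twice continuously differentiable $\phi$. Moreover, $\langle\phi(X)\rangle_T\ge\langle\phi(X)\rangle_\infty$ for every convex $\phi$.
\end{theorem}

\begin{proof}
Write $s=2m+e$ with $e\in\{0,1\}$, and let $z_\pm=(1\pm z)/2$. The polynomial $P$ is real and $P(1)=1$. By Lemma~\ref{lem:LY}, its zeros are $m$ pairs $e^{\pm i\theta_l}$ with $0<\theta_1\le\dots\le\theta_m\le\pi$, and one more zero at $-1$ if $e=1$. Therefore
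\begin{equation}\label{eq:factor}
P=z_+^e\prod_{l=1}^mq_l,\qquad
q_l=\frac{1-2z\cos\theta_l+z^2}{2-2\cos\theta_l}=z_+^2+a_lz_-^2,\qquad
a_l=\cot^2\frac{\theta_l}2.
\end{equation}
Independent pixels have the polynomial $z_+^s$. We reach it by replacing the factors $q_l$ with $z_+^2$ one at a time. The order matters, because $q_l$ has a negative coefficient when $a_l>1$. Starting from the smallest angle, we obtain the telescoping sum
\begin{equation}\label{eq:telescope}
P-z_+^s=z_-^2D,\qquad
D=\sum_{l=1}^ma_l\,z_+^{2l-2}\Big[z_+^e\prod_{j>l}q_j\Big]=\sum_{k=0}^{s-2}D_kz^k.
\end{equation}
By repeated use of Lemma~\ref{lem:divide}, each square bracket has positive coefficients. So all $D_k$ are positive, unless all $a_l$ vanish, in which case $D=0$. Every factor in $D$ is palindromic, so $D_k=D_{s-2-k}$.

Comparing coefficients in Eq.~\eqref{eq:telescope} gives, for any function $\phi$,
\begin{equation}\label{eq:second}
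\langle\phi(X)\rangle_T-\langle\phi(X)\rangle_\infty
=\frac14\sum_{k=0}^{s-2}D_k\big[\phi(v_k-2)-2\phi(v_k)+\phi(v_k+2)\big],
\end{equation}
where $v_k=2k+2-s$. This is nonnegative for convex $\phi$. The choice $\phi(v)=v^2$ yields
\begin{equation}\label{eq:Gamma}
\Gamma=D(1)=\sum_la_l\ge0,
\end{equation}
and Lemma~\ref{lem:pair} gives $\Gamma>0$ for $U>0$. If $\Gamma=0$, any $\rho$ will do. Otherwise let
\[
\rho(v)=\frac1{4\Gamma}\sum_kD_k\,(2-|v-v_k|)_+ .
\]
This is an even probability density that is positive exactly on $(-s,s)$. The bracket in Eq.~\eqref{eq:second} equals $\int\phi''(v)(2-|v-v_k|)_+dv$ for smooth $\phi$, and equals $(2-|b+v_k|)_+$ for $\phi(v)=(v+b)_+$. This proves Eq.~\eqref{eq:main}. \qed
\end{proof}

The area between the two response curves is thus $\int\Delta R(b)\,db=\Gamma$. Higher-order correlators distribute this area over the biases, but they cannot make any part of it negative, and they produce no signal when $\Gamma=0$. The theorem also covers the frequency of the pattern, because $R_T(2-s)=2P_s$. For $U>0$, the perfect fragment is therefore more likely than at infinite temperature, and its response is larger at every bias in $(-s,s)$.

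\begin{corollary}\label{cor}
Let $\mu=0$, $U>0$ and $0<T<\infty$.

(a) Consider a filter with weights in $\{0,\pm1\}$ and at least two nonzero weights. It is a checkerboard fragment if and only if each of its restrictions to two or more of its nonzero weights has $\Delta R(0)>0$.

(b) Consider a filter $w_j=\epsilon_j\omega_j$ on $S$, with arbitrary magnitudes $\omega_j\ge0$. For every $b$, the average of $\Delta R(b)$ over all permutations of the magnitudes is nonnegative.
\end{corollary}

\begin{proof}
(a) Restrictions of a fragment are fragments, so Theorem~\ref{thm:bias} applies to them. Conversely, the restriction to two sites has $\Delta R(0)=\frac12w_iw_j\langle x_ix_j\rangle_T$. By Lemma~\ref{lem:pair}, this is positive only if $w_iw_j=\epsilon_i\epsilon_j$.

(b) The average of $(X+b)_+$ over permutations depends only on the number $k$ of matching pixels. Its second difference in $k$ is an average of terms
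\[
(v+\omega+\omega')_+-(v+\omega-\omega')_+-(v-\omega+\omega')_++(v-\omega-\omega')_+ ,
\]
which are nonnegative by convexity. Equation~\eqref{eq:second} then applies. \qed
\end{proof}

We next determine the size of the signal at zero bias, which is the quantity plotted in Ref.~\cite{Striegel}.

\begin{theorem}\label{thm:size}
In the setting of Theorem~\ref{thm:bias}, let $m=\lceil s/2\rceil$, $\delta=\Gamma/m$ and $g=\Delta R(0)/R_\infty(0)$. Then
\begin{equation}\label{eq:all}
\tfrac14\big(\sqrt{1+\delta}-1\big)\le g\le4\big(\sqrt{1+\delta}-1\big).
\end{equation}
If $\delta\le1/2$, then also
\begin{equation}\label{eq:weak}
\Big(1-\frac\delta2\Big)\frac\Gamma{2m-1}\le g\le\frac\Gamma{2m-1}.
\end{equation}
\end{theorem}

\begin{proof}
By symmetry, $R(0)=\langle|X|\rangle/2$. If $s$ is odd, we append an independent fair pixel. Since $X$ is odd, the mean of $|X\pm1|$ is $|X|$. The responses and $\Gamma$ are unchanged, and Eq.~\eqref{eq:factor} gains a pair with $a_l=0$. We may therefore take $s=2m$.

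Equation~\eqref{eq:factor} gives $\langle e^{ivX}\rangle_T=\prod_l(\cos^2v-a_l\sin^2v)$. For an even integer $X$, the Fej\'er integral reads
\[
|X|=\frac2\pi\int_0^{\pi/2}\frac{1-\cos vX}{\sin^2v}\,dv .
\]
Let $e_k$ be the elementary symmetric polynomials of the $a_l$, so that $e_1=\Gamma$. Then
\begin{equation}\label{eq:alt}
\langle|X|\rangle_T-\langle|X|\rangle_\infty=\sum_{k=1}^m(-1)^{k-1}e_kI_k,\quad
I_k=\frac2\pi\int_0^{\pi/2}\!\sin^{2k-2}v\,\cos^{2m-2k}v\,dv.
\end{equation}
The elementary values are
\[
\langle|X|\rangle_\infty=\frac{2m}{4^m}\binom{2m}m=(2m-1)I_1,\qquad
\frac{I_{k+1}}{I_k}=\frac{2k-1}{2m-2k-1}.
\]
Newton's inequalities for the nonnegative numbers $a_l$ give $(k+1)e_{k+1}\le(m-k)\delta e_k$. For $1\le k<m$ we have $m-k\le2m-2k-1$, and hence
\[
e_{k+1}I_{k+1}\le\delta\,\frac{2k-1}{k+1}\,e_kI_k .
\]
If $\delta\le1/2$, the terms of Eq.~\eqref{eq:alt} decrease in magnitude, and the second is at most $\delta/2$ times the first. This proves Eq.~\eqref{eq:weak}. It also gives $3\delta/8\le g\le\delta$, which implies Eq.~\eqref{eq:all} in this range.

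Now let $\delta>1/2$. Decrease $a_1$ continuously to zero, then $a_2$, and so on, stopping when $\sum_la_l=m/2$. Each step subtracts from $P$ the product of $z_-^2$ and a nonnegative multiple of one term of $D$, so it does not increase $\langle|X|\rangle$. The estimate above applies at the end point, and so $g\ge3/16$.

The characteristic function gives the variance $\langle X^2\rangle_T=2m(1+\delta)$ and the fourth cumulant $\sum_l[8(1+a_l)-12(1+a_l)^2]<0$. Thus $\langle X^4\rangle_T\le3\langle X^2\rangle_T^2$, a case of Newman's inequality~\cite{Newman}. H\"older's inequality then yields
\[
\sqrt{\langle X^2\rangle_T/3}\le\langle|X|\rangle_T\le\sqrt{\langle X^2\rangle_T}.
\]
The standard bounds on the central binomial coefficient give $\sqrt m\le\langle|X|\rangle_\infty\le2\sqrt{m/\pi}$. With $u=\sqrt{1+\delta}>1.22$, we find
\[
\max\big(\tfrac3{16},\,u\sqrt{\pi/6}-1\big)\le g\le\sqrt2\,u-1\le4(u-1).
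\]
The first entry of the maximum is at least $(u-1)/4$ for $u\le7/4$, and the second is at least $(u-1)/4$ for $u\ge7/4$. \qed
\end{proof}

For the full $5\times5$ checkerboard and $\Gamma\le13/2$, the relative signal lies between $(1-\Gamma/26)\,\Gamma/25$ and $\Gamma/25$. This involves the $300$ pairs of sites in the window, whereas the exact expansion runs over its $2^{24}$ even subsets. The bounds also compare two finite temperatures. For example, $R_{T_1}(0)>R_{T_2}(0)$ whenever $\frac43\Gamma(T_2)<\Gamma(T_1)\le m/2$.

We turn to a hole doping $d$, defined by $\langle n_{j\uparrow}+n_{j\downarrow}\rangle=1-d$. The diagonal lineup suggested in Ref.~\cite{Striegel} is a checkerboard fragment. By Theorem~\ref{thm:bias}, it is favored at $d=0$ for every $U>0$ and every $T$, so a positive signal for this pattern is not by itself an effect of doping. A negative signal is. The next theorem shows that negative signals occur at every doping. Their origin is the familiar Pauli exchange hole, and a related sign change of the diagonal spin correlation has been seen in experiments~\cite{Chiu}.

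\begin{theorem}\label{thm:doping}
On the periodic $L\times L$ square lattice with even $L\ge4$, let $X=x_i+x_j$ for diagonal neighbors $i,j$. Let $0<d<1$ and $|b|<2$.

(a) For every fixed $U\ge0$ and $L$, as $T\to\infty$,
\begin{equation}
\Delta R(b)=-\frac{2-|b|}{16}\,d^2(1-d^2)^2\Big(\frac tT\Big)^4+O(T^{-5}).
\end{equation}

(b) For every $T>0$ and all sufficiently large $L$, there is a $U_0>0$, depending on $d$, $T$ and $L$, such that $\Delta R(b)<0$ for $0\le U<U_0$.
\end{theorem}

\begin{proof}
Let $C$ be the covariance of $x_i$ and $x_j$. Their joint distribution differs from the product of its marginals by $Cx_ix_j/4$, so $\Delta R(b)=C(2-|b|)/4$. At $U=0$, Wick's theorem gives $C=-4G^2$ with $G=\langle c^\dagger_{i\uparrow}c_{j\uparrow}\rangle$.

(a) Give each bond its own tunneling amplitude, and expand $C$ in these amplitudes at fixed $\beta U$ and $\beta\mu$. The bonds in any monomial that occurs must connect $i$ to $j$, since disconnected parts of a lattice are independent. Every site must also have even degree in the monomial, by invariance under $c_{k\sigma}\to-c_{k\sigma}$ at a single site $k$. The component containing $i$ and $j$ then has a closed Euler tour, whose length is at least four. Hence $C=(\beta t)^4A(\beta t,\beta U,\beta\mu)$ with $A$ analytic.

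At fixed $d$, the implicit function theorem gives $\beta\mu=\ln[p/(1-p)]+O(\beta)$, where $p=(1-d)/2$. The leading coefficient of $C$ is therefore independent of $U$. At $U=0$, we expand the Fermi function of $K$, using $K_{ij}=0$ and $(K^2)_{ij}=2t^2$, and obtain
\[
G=(\beta t)^2p(1-p)(1-2p)+O(\beta^3)=\tfrac14(\beta t)^2d(1-d^2)+O(\beta^3).
\]
This proves (a).

(b) Let $U=0$. As $L\to\infty$ at fixed $d$, the chemical potential tends to a negative value. In terms of the momenta $k_x=u+v$ and $k_y=u-v$, $G$ tends to
\[
G(\mu,T)=\int_{[0,2\pi]^2}\frac{du\,dv}{(2\pi)^2}\,\frac{\cos2u}{1+e^{\beta(-4t\cos u\cos v-\mu)}} .
\]
At $T=0$ and $-4t<\mu<0$, the occupied fraction of the values of $v$ is a nonconstant, nondecreasing function of $|\cos u|$, and hence of $\cos2u$. Since $\cos2u$ has zero mean, $G(\mu,0)>0$. Also, $G(\mu,0)$ is odd in $\mu$ and vanishes for $|\mu|\ge4t$. Thermal broadening with $f(E)=[4T\cosh^2(E/2T)]^{-1}$ now gives
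\[
G(\mu,T)=\int_{-4t}^0\big[f(E-\mu)-f(E+\mu)\big]G(E,0)\,dE>0\qquad(\mu<0),
\]
because $|E-\mu|<|E+\mu|$ in this range. So $C<0$ for all large $L$. On a finite lattice, $C$ is continuous in $U$ at fixed density, which proves (b). \qed
\end{proof}

For any $U\ge0$ and $0\le d<1$, it follows that all checkerboard fragments on these square lattices have $\Delta R\ge0$ at all temperatures \emph{if and only if} $d=0$. The antialigned filter $X=x_i-x_j$ has the opposite signal, $\Delta R(b)=-C(2-|b|)/4$. It is never favored at half filling. It is favored in both regimes of Theorem~\ref{thm:doping}, the second of which includes temperatures below the tunneling amplitude.

\section{Conclusion}

We have shown that the average rectified output of a checkerboard fragment is a reliable measure of antiferromagnetic correlations in the half-filled FHM. Its excess over the infinite-temperature value is nonnegative for every bias, interaction strength, temperature and filter shape, and the size of the excess is controlled by two-point correlations. The results also give a test that can be applied to each filter of a trained CNN separately. After rounding the weights to $\{0,\pm1\}$, one evaluates $\Delta R$ on the parts of the filter that are checkerboard fragments. A negative value at any bias rules out the half-filled thermal state for all $U\ge0$ and $T$.

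The results have limits. We assume a uniform chemical potential and pixels that record $n_{j\uparrow}$ also on doubly occupied sites, as in spin- and density-resolved imaging~\cite{Koepsell}. The theorems do not apply directly to images in which doublons appear empty, such as those used in Ref.~\cite{Striegel}. Unequal weights are covered only on average over their positions. We have not proved that the response is monotone in temperature, and Theorem~\ref{thm:doping} does not reach the doped regime with both strong repulsion and low temperature. Extending Theorem~\ref{thm:bias} to fixed unequal weights would remove the rounding step from the test.

\end{document}
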